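\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[A unique special symbol]{Local rules that force a unique special symbol in finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group has the special symbol property if local rules can allow a symbol to appear once but never twice; equivalently, if its sunny-side-up subshift is sofic. We show that a one-ended finitely presented group containing a Euclidean or hyperbolic plane, or merely a sector of one, has this property if and only if its word problem is solvable. No bound on the complexity of the word problem is needed. Our rules grow a tree from the special symbol and give it a budget that exactly pays for a geodesic spanning tree. Any contact with a second tree exceeds the budget, so no second tree can exist.
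\end{abstract}

\maketitle

\section{Introduction}

In 2002, Fran\c{c}ois Dahmani and Asl{\i} Yaman asked which groups have the \emph{special symbol property} \cite{DY}: on which groups can finitely many local rules allow a symbol to appear once, but never twice? They needed the property to extend the symbolic coding of boundaries from hyperbolic groups to relatively hyperbolic groups. They established it for hyperbolic groups and showed that it is stable under extensions and commensurability. The first obstruction for finitely generated groups came from Nathalie Aubrun, Sebasti\'an Barbieri and Mathieu Sablik, who proved that a recursively presented group with the property has solvable word problem \cite[Corollary 2.12]{ABS}. They left open whether this is the only obstruction, and the question is raised again in \cite{BSS}.

Further examples have come from simulation theorems. Among groups with solvable word problem, the property holds for products of three infinite finitely generated groups, as a consequence of \cite{Bar}, and for the self-simulable groups of Barbieri, Sablik and Salo \cite{BSS}. Bartholdi and Salo proved it for the lamplighter group \cite{BS}, and a relative version is studied in \cite{DMT}. These results have two limitations. Most need the group to be hyperbolic or assembled from simpler pieces, and self-simulation is unavailable for infinite amenable groups.

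In this paper, we show that the word problem is the only obstruction for one-ended finitely presented groups that contain a \emph{sector}, a weak substitute for an embedded plane. Any group containing $\Z^2$, a Baumslag--Solitar group $BS(1,q)$ or a one-ended hyperbolic group contains a sector. The result applies, for instance, to the finitely presented solvable groups of \cite{KMS}, which contain $\Z^2$ and whose word problems are solvable but can be harder than any prescribed computable bound. We know of no one-ended finitely presented group without a sector, but we cannot prove that there is none. So we fall short of answering the question for all finitely presented groups, and we do not address the other finitely generated groups.

\smallskip

We need some terminology. Let $G$ be an infinite group with a finite symmetric generating set $S$ not containing $1$. We identify $G$ with its right Cayley graph, write $|x|$ for word length, and let $B_n$ be the ball of radius $n$ about $1$, with $B_{-1}=\emptyset$. A \emph{configuration} is a colouring of $G$ by a finite alphabet. A \emph{local rule} is a translation invariant condition that is checked in balls of a fixed radius, and the configurations obeying finitely many local rules form a \emph{subshift of finite type}. The image of such a subshift under a letter-to-letter map is \emph{sofic}. Following \cite{ABS}, we say that $G$ has the special symbol property if the \emph{sunny-side-up subshift}, which consists of the configurations in $\{0,1\}^G$ with at most one $1$, is sofic.

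To form a \emph{sector}, take a rooted tree of bounded degree in which every vertex has a non-empty ordered list of successors, and in which the last vertex of each generation has at least two successors. Then join consecutive vertices of each generation by edges. We say that $G$ \emph{contains a sector} if there is a boundedly-many-to-one map from the vertices of some sector to $G$ that sends adjacent vertices to points at uniformly bounded distance.

We can now describe our rules. Put
\[
k=|S|,\qquad D=(k+1)^2,\qquad M=(k+1)^3 .
\]
Each vertex $x$ either is a \emph{seed}, which will be the special symbol, or names exactly one neighbour as its \emph{parent}. We write $\ch(x)$ for the set of vertices whose parent is $x$. Each vertex also carries an \emph{allowance} $u(x)\in\{0,\dots,D\}$ and a \emph{tax} $t(x)$ from a finite set of non-negative integers. Each oriented edge carries a \emph{slope} $\delta(x,y)=-\delta(y,x)\in\{-1,0,1\}$ and an integer \emph{transfer} $w(x,y)=-w(y,x)\in[-D,D]$, which is zero unless the slope is zero. We require the following.
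\begin{itemize}
\item[\textbf{R1}:] Slopes sum to zero around every triangle, and $\delta(x,y)=1$ for $y\in\ch(x)$.
\item[\textbf{R2}:] Every seed has allowance $q_0$, and every vertex $x$ satisfies
\[
D\,u(x)\ \ge\ M\bigl(k-|\ch(x)|\bigr)+\sum_{y\in\ch(x)}u(y)+t(x)+\sum_{y\sim x}w(x,y).
\]
\item[\textbf{R3}:] Every seed is the apex of a sector, on which a Turing machine checks the taxes.
\end{itemize}
The integer $q_0$ and the precise form of \textbf{R3} are given in Section \ref{walls}. Informally, money is multiplied by $D$ on passing from parent to child, and a vertex pays a toll $M$ for each edge that does not lead to a child.

Our main result is the following.

\begin{Thm}\label{main}
Let $G$ be a one-ended finitely presented group that contains a sector. Then $G$ has the special symbol property if and only if its word problem is solvable.
\end{Thm}

Here is an outline of the proof. In Section \ref{walls}, we split the spheres of $G$ into connected pieces and compute what a geodesic spanning tree costs on each piece. The total discounted cost is a computable real number, and $q_0$ is its ceiling. The taxes remove the difference, one base $D$ digit on each sphere. In Section \ref{proof}, we show that a geodesic spanning tree can live on this budget. The main step is then Lemma \ref{account}, which shows that a tree that misses vertices loses more in tolls than it can recover through transfers. As there is no surplus, such a loss grows faster than the spheres do, which is impossible. The machine may take as long as it likes to check a tax, which is why the complexity of the word problem does not matter.

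In Section \ref{examples}, we list groups that contain sectors and treat groups with more than one end.

Several ingredients have a history. Encoding a Lipschitz function by its slopes is the method of \cite{Coh}. Running a Turing machine from a marked origin goes back to Wang \cite{Wang}, and to Robinson \cite{Rob} in the hyperbolic plane. Multiplying a quantity from one row to the next while passing carries along the row is Kari's idea \cite{Kari}, and growing populations on horospheres appear in \cite{CGR}. Certifying a search by its exact count recalls \cite{Imm,Sze}. The danger in any such count is that a bounded flow can bring in money from infinity \cite{BW}, and the tolls are there to make this unprofitable.

\section{Walls, prices and taxes}\label{walls}

In this section and the next, $G$ is a one-ended finitely presented group that contains a sector and has solvable word problem. We take $S$ to be the set of non-trivial elements of a large ball for some generating set. Then every closed path in $G$ can be contracted through triangles, and adjacent vertices of the sector are sent to equal or adjacent vertices of $G$.

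A \emph{wall of level $n$} is a set $C=\{x\in\Omega:|x|=n\}$, where $\Omega$ is a component of $G\setminus B_{n-1}$. We put $C^+=\{x\in\Omega:|x|=n+1\}$. This is a disjoint union of walls of level $n+1$. Every neighbour of $C$ outside $B_{n-1}$ lies in $C\cup C^+$. Every vertex of $C^+$ has a neighbour of length $n$, and all such neighbours lie in $C$. In particular,
\[
e(C):=k|C|-|C^+|\ \ge\ 0 .
\]
Since $G$ is one-ended, exactly one component of $G\setminus B_{n-1}$ is infinite. We denote its wall by $W_n$ and call all other walls \emph{dead}. Note that $W_0=\{1\}$, that $|W_n|\le k^n$, and that $W_n^+$ consists of $W_{n+1}$ and some dead walls.

The following facts are standard; the argument for the first is that of \cite{Tim}.

\begin{lemma}\label{wall lemma}
Let $n\ge1$.
\begin{enumerate}
\item Every wall of level $n$ spans a connected subgraph of $G$.
\item Every infinite connected set that meets $B_{n-1}$ also meets $W_n$.
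\item The set $W_n$ and the finite components of $G\setminus B_{n-1}$ can be computed from $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the wall of $\Omega$ splits into non-empty sets $C_1$ and $C_2$ with no edge between them. Let $F$ be the set of edges from $C_1$ to $B_{n-1}$. If a triangle contains an edge of $F$, then its third vertex lies in $C_1$ or in $B_{n-1}$, so it contains exactly two edges of $F$. Hence every closed path uses edges of $F$ an even number of times. But we can follow a geodesic from $1$ to $C_1$, travel inside $\Omega$ to $C_2$, and return to $1$ along a geodesic, using just one edge of $F$. This proves (1).

The infinite component of $G\setminus B_{n-1}$ has finite complement. So a set as in (2) contains a path from this component to $B_{n-1}$, and the path leaves the component at a vertex of $W_n$.

For (3), let $|x|>2(n-1)$ and take a bi-infinite geodesic through $x$. If both of its halves met $B_{n-1}$, we would have two points of $B_{n-1}$ at distance at least $2(|x|-n+1)>2(n-1)$. So $x$ lies in the infinite component. The finite components are therefore the components of $B_{2n}\setminus B_{n-1}$ that contain no vertex of length $2n$, and the solution of the word problem lets us find them.
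\end{proof}

We now assign a price to each wall. It will be the total allowance of the wall in the intended configuration. Sums over $C'\subseteq C^+$ always range over walls.

\begin{definition}\label{price}
The \emph{price} of a dead wall $C$ is defined, by induction on the size of its component, as
\[
P(C)=\Bigl\lceil \frac1D\Bigl(M e(C)+\sum_{C'\subseteq C^+}P(C')\Bigr)\Bigr\rceil .
\]
For $n\ge0$, set
\[
c_n=Me(W_n)+\sum_{\substack{C'\subseteq W_n^+\\ C'\text{ dead}}}P(C'),\qquad
\alpha_n=\sum_{j\ge0}\frac{c_{n+j}}{D^{j+1}},\qquad P(W_n)=q_n=\lceil\alpha_n\rceil ,
\]
and define the integer $d_n$ by
\begin{equation}\label{digits}
Dq_n=c_n+q_{n+1}+d_n .
\end{equation}
\end{definition}

\begin{lemma}\label{price lemma}
The series $\alpha_n$ converge, and $0\le P(C)\le D|C|$ for every wall $C$. The sequence $(d_n)$ is computable and takes values in $\{0,\dots,D-1\}$.
\end{lemma}

\begin{proof}
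Since $D\le M$ and $kM\le D^2$, every wall satisfies
\[
Me(C)+D|C^+|\le kM|C|\le D^2|C| .
\]
The bound for dead walls follows by induction. The same inequality then gives $c_n\le D^2|W_n|-D|W_{n+1}|$, and a telescoping sum yields $0\le\alpha_n\le D|W_n|$. Hence $0\le q_n\le D|W_n|$.

From $D\alpha_n=c_n+\alpha_{n+1}$ we obtain
\[
d_n=D(q_n-\alpha_n)-(q_{n+1}-\alpha_{n+1}),
\]
which lies strictly between $-1$ and $D$.

The integers $c_n$ are computable by Lemma \ref{wall lemma}(3). The first $n$ terms of the series for $\alpha_0$ leave an error of $D^{-n}\alpha_n\le D(k/D)^n$, so $\alpha_0$ is a computable real number. Moreover, $\alpha_n$ differs from $D^n\alpha_0$ by an integer that is computable from $n$. If $\alpha_0$ is rational, we compute $q_n$ by exact arithmetic. If it is irrational, then no $\alpha_n$ is an integer, and we compute $q_n$ by approximating $\alpha_n$ closely enough. In both cases $(q_n)$, and hence $(d_n)$, is computable.
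\end{proof}

Next we make \textbf{R3} precise. This is the only place where the sector is used.

\begin{prop}\label{tax}
There is a finite set \textbf{R3} of local rules, involving only the seeds, the taxes and finitely many auxiliary colours, with the following properties.
\begin{enumerate}
\item If a configuration satisfies \textbf{R3} and $1$ is a seed, then for every $n\ge0$ some vertex of $W_n$ has tax at least $d_n$.
\item Some configuration satisfying \textbf{R3} has $1$ as its only seed, total tax $d_n$ on each $W_n$, and no other tax.
\end{enumerate}
\end{prop}

\begin{proof}
Consider an infinite word $(s_0,\tau_0)(s_1,\tau_1)\cdots$ with $s_j\in S\cup\{1\}$ and $0\le\tau_j<D$, and put $g_0=1$ and $g_{j+1}=g_js_j$. Call the word \emph{correct} if $\tau_j=d_n$ whenever $j$ is the least index with $g_j\in W_n$, and $\tau_j=0$ for all other $j$. By Lemmas \ref{wall lemma} and \ref{price lemma}, the required value of $\tau_j$ is computable from $s_0,\dots,s_{j-1}$. So there is a deterministic Turing machine with one one-sided tape that, started at the left end of such a word, runs forever exactly when the word is correct. We may assume that it never tries to move off the tape.

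We first describe a sector by local rules. Suppose the given sector maps to $G$ at most $N$-to-one, and its vertices have at most $b$ successors. Give each vertex of $G$ slots numbered $1,\dots,N$, each of which is empty or holds a \emph{node}. A node at $x$ can point to a node at $xs$, for $s\in S\cup\{1\}$, by recording $s$ and a slot number. Each node points to an ordered list of between $1$ and $b$ distinct \emph{successors}. It may also point to one \emph{predecessor}, one \emph{left neighbour} and one \emph{right neighbour}. We impose the following conditions on every node $v$.
\begin{itemize}
\item Each successor of $v$ has predecessor $v$. A node $v'$ is the right neighbour of $v$ if and only if $v$ is the left neighbour of $v'$.
\item Each successor of $v$ but the last has the next as its right neighbour. If $v$ has a right neighbour $v'$, then the last successor of $v$ has the first successor of $v'$ as its right neighbour.
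\item If $v$ has no left neighbour, then neither does its first successor. If $v$ has no right neighbour, then it has at least two successors and the last of them has no right neighbour.
\end{itemize}
Slot $1$ of every seed must hold an \emph{apex}, a node with no predecessor and no neighbours.

Given an apex, let row $0$ consist of it, and let row $j+1$ be the concatenation of the successor lists of row $j$. By induction, each row is a finite list of distinct nodes in which consecutive nodes are neighbours, the first node has no left neighbour, and the last node has no right neighbour. Different rows are disjoint, since a node of row $j$ has exactly $j$ iterated predecessors.

Every node with no right neighbour carries a number $\tau\in\{0,\dots,D-1\}$. Its \emph{letter} is $(s,\tau)$, where $s$ is taken from the pointer to its last successor. We require $t(x)$ to be the sum of the numbers $\tau$ carried by the nodes at $x$. The \emph{input} of an apex is the word whose letter in position $j$ is the letter of the last node of row $j$.

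We now run the machine on this input. Some nodes are marked as \emph{cells}. An apex is a cell, and a successor is a cell exactly when it is the first successor of a cell or has no right neighbour. Thus row $j$ has $j+1$ cells, the last of which is its last node. A cell holds a tape symbol and possibly the head, in a non-halting state. Every node also records the contents of the nearest cell on each side of it, or the fact that there is none. We check these records between neighbours and at the ends of rows, which forces them to be accurate because the rows are finite.

An apex holds its own letter and the head in its initial state. The first successor of a cell holds the result of one step of the machine, which is determined by the contents and the two records of that cell. A successor with no right neighbour holds its own letter, and holds the head, in the appropriate state, exactly when the head moves right from its predecessor. These conditions are local, and they complete \textbf{R3}.

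The head cannot reach position $j$ before time $j$. So, by induction, the cells of row $j$ display positions $0,\dots,j$ of the tape at time $j$, together with the head. As halting states are not allowed, the input of every apex is correct.

Suppose $1$ is a seed. The last node of row $j$ then sits at $g_j$. These nodes are distinct and each vertex has only $N$ slots, so $\{g_j:j\ge0\}$ is an infinite connected set containing $1$. It meets every $W_n$ by Lemma \ref{wall lemma}(2), and correctness gives (1). For (2), translate the given sector so that its root is sent to $1$, and place its vertices in distinct slots with the root in slot $1$. Choose the numbers $\tau$ that make the input correct, and fill in the run of the machine.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

With $q_0$ and \textbf{R3} in hand, the rules \textbf{R1}--\textbf{R3} define a subshift of finite type $X$. We must show that one seed is possible in $X$ and that two are not.

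\begin{prop}\label{existence}
Some configuration in $X$ has $1$ as its only seed.
\end{prop}

\begin{proof}
Take the taxes and auxiliary colours from Proposition \ref{tax}(2). Give each $x\ne1$ a parent of length $|x|-1$, and set $\delta(x,y)=|y|-|x|$. Then \textbf{R1} and \textbf{R3} hold. By compactness, it is enough to find, for each $J\ge1$, allowances and transfers for which \textbf{R2} holds on $B_{J-1}$.

We work inwards, arranging that the total allowance of each wall is its price. At level $J$ this is possible because $0\le P(C)\le D|C|$. Suppose it has been done at level $n+1$, and let $C$ be a wall of level $n$. Define the \emph{debt} of $x\in C$ to be
\[
a(x)=M\bigl(k-|\ch(x)|\bigr)+\sum_{y\in\ch(x)}u(y)+t(x).
\]
Since $u(y)\le M$ and $t(x)<D$, we have $0\le a(x)\le kM+D$. The sets $\ch(x)$ partition $C^+$, so the total debt of $C$ is
\[
Me(C)+\sum_{C'\subseteq C^+}P(C')+\sum_{x\in C}t(x).
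\]
Dividing by $D$ and rounding up gives $P(C)$. For a dead wall this is Definition \ref{price}, and for $W_n$ it is \eqref{digits}.

By Lemma \ref{wall lemma}(1), we can choose a rooted spanning tree of $C$, and its edges have slope zero. Working from the leaves, let each vertex $x$ other than the root hand the remainder $r$ of its current debt modulo $D$ to the next vertex $y$ towards the root. That is, set $w(y,x)=r=-w(x,y)$. All other transfers at $C$ are zero.

The final debts $a'(x)=a(x)+\sum_yw(x,y)$ are non-negative and have the same total as before. They are multiples of $D$ except possibly at the root, and they are at most $kM+(k+1)D=D^2$. So the allowances $u(x)=\lceil a'(x)/D\rceil$ lie in $\{0,\dots,D\}$, satisfy the inequality in \textbf{R2}, and sum to $P(C)$. At level $0$ we obtain $u(1)=q_0$, as \textbf{R2} requires.
\end{proof}

Now fix any configuration in $X$ in which $1$ is a seed. There may be other seeds, and there may be chains of parents that never end. Let $Z$ consist of $1$ and its descendants. For a finite set $Y\subseteq G$, put
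\[
U(Y)=\sum_{x\in Y\cap Z}u(x)+D\,|Y\setminus Z|,\qquad T(Y)=\sum_{x\in Y\cap Z}t(x).
\]
Thus $U$ counts each vertex missed by $Z$ as if it had the largest possible allowance.

\begin{lemma}\label{account}
Every wall $C$ satisfies
\[
D\,U(C)\ \ge\ Me(C)+\sum_{C'\subseteq C^+}U(C')+T(C)+D\,|C\setminus Z| .
\]
\end{lemma}

\begin{proof}
By \textbf{R1}, slopes sum to zero around every closed path. So there is a function $h\colon G\to\Z$ with $h(1)=0$ and $\delta(x,y)=h(y)-h(x)$. It is $1$-Lipschitz, so $h(y)\le|y|$ for all $y$. If $x$ is a descendant of $1$ in generation $m$, then $|x|\le m=h(x)$. Hence
\begin{equation}\label{height}
h(x)=|x|\quad\text{for all }x\in Z .
\end{equation}

Let $C$ have level $n$, and write $A=C\cap Z$, $\beta=|C\setminus Z|$ and $\gamma=|C^+\setminus Z|$. We will add the inequalities \textbf{R2} over $x\in A$.

By \eqref{height}, a child of a vertex of $A$ has length $n+1$, so it lies in $C^+\cap Z$. Conversely, the parent of a vertex of $C^+\cap Z$ lies in $Z$ and has length $n$, so it lies in $A$. Thus the sets $\ch(x)$, for $x\in A$, partition $C^+\cap Z$. The tolls therefore add up to $M(e(C)-k\beta+\gamma)$, and the allowances of the children add up to $U(C^+)-D\gamma$.

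Transfers between vertices of $A$ cancel. Suppose $w(x,y)\ne0$ with $x\in A$ and $y\notin A$. Then $|y|\ge h(y)=n$, so $y\in C\cup C^+$. If $y$ were in $Z$, then \eqref{height} would put it in $A$. So $y$ is one of the $\beta+\gamma$ vertices of $(C\cup C^+)\setminus Z$. Each of these has $k$ edges, so the transfers add up to at least $-kD(\beta+\gamma)$.

Altogether,
\[
D\bigl(U(C)-D\beta\bigr)\ \ge\ M\bigl(e(C)-k\beta+\gamma\bigr)+U(C^+)-D\gamma+T(C)-kD(\beta+\gamma).
\]
The lemma follows, because $D^2-kM-kD=D$ and $M-D-kD=0$.
\end{proof}

\begin{prop}\label{spanning}
If $1$ is a seed of a configuration in $X$, then every other vertex is a descendant of $1$. In particular, there is no other seed.
\end{prop}

\begin{proof}
Since $U$ takes integer values, Lemma \ref{account} and induction on the size of the component give $U(C)\ge P(C)$ for every dead wall $C$.

Let $\varepsilon_n=0$ if $W_n\subseteq Z$, and let $\varepsilon_n=1$ otherwise. In the first case $T(W_n)\ge d_n$ by Proposition \ref{tax}(1). In the second case $D|W_n\setminus Z|\ge D\ge d_n+1$. So in both cases Lemma \ref{account} gives
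\[
D\,U(W_n)\ \ge\ c_n+U(W_{n+1})+d_n+\varepsilon_n .
\]
Subtracting \eqref{digits}, we find that the integers $z_n=U(W_n)-q_n$ satisfy
\[
z_{n+1}\le Dz_n-\varepsilon_n .
\]
By \textbf{R2} we have $z_0=0$, so $z_n\le0$ for all $n$. If $\varepsilon_m=1$ for some $m$, then $z_{m+1+j}\le-D^j$ for all $j\ge0$. On the other hand, $z_n\ge-q_n\ge-Dk^n$ by Lemma \ref{price lemma}. Since $D>k$, these bounds conflict for large $j$. Hence $Z$ contains every $W_n$.

Consider the forest in which each vertex is joined to its parent. One of its components is $Z$. By Lemma \ref{wall lemma}(2), any infinite component meets some $W_n$, so $Z$ is the only infinite component. But every component is infinite. Indeed, if a component contains a seed $g$, then the argument above, translated by $g$, shows that it contains every $gW_n$. If it contains no seed, then it contains an endless chain of parents, along which $h$ strictly decreases. Thus $Z=G$.
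\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has the special symbol property, then its word problem is solvable by \cite[Corollary 2.12]{ABS}. Conversely, suppose the word problem is solvable, and send each configuration of $X$ to the indicator function of its set of seeds. By Proposition \ref{spanning} and translation invariance, the image lies in the sunny-side-up subshift. By Proposition \ref{existence}, it contains every configuration with exactly one $1$. As the image is closed and $G$ is infinite, it also contains the zero configuration. So the sunny-side-up subshift is sofic.
\end{proof}

\section{The groups covered by our rules}\label{examples}

We finish by looking at the two geometric hypotheses of Theorem \ref{main}. The inclusion of a finitely generated subgroup is Lipschitz and injective, so a group contains a sector as soon as one of its finitely generated subgroups does.

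Suppose first that the last vertex of each generation has two successors and all other vertices have one. The resulting sector has vertices $(n,j)$ with $0\le j\le n$. It is contained in any group in which the Euclidean plane coarsely embeds. It is also contained in any direct product of two infinite finitely generated groups, by following a geodesic ray in each factor.

Suppose next that every vertex has $q\ge2$ successors. The sector now has vertices $(n,j)$ with $0\le j<q^n$. It embeds in $BS(1,q)=\langle a,s : s^{-1}as=a^q\rangle$ by $(n,j)\mapsto s^na^j$. It also maps to the hyperbolic upper half-plane by $(n,j)\mapsto q^{-n}(j+i)$, with uniformly separated vertices and edges of bounded length. So it is contained in any group in which the hyperbolic plane coarsely embeds. This includes all one-ended hyperbolic groups, since Bonk and Kleiner showed that they contain quasi-isometrically embedded hyperbolic planes \cite{BK}.

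For groups with more ends we use Dunwoody's theorem \cite{Dun}: a finitely presented group acts on a tree, with finitely many orbits of edges and vertices, so that edge stabilisers are finite and vertex stabilisers are finitely presented with at most one end.

\begin{thm}\label{ends}
Let $G$ be an infinite finitely presented group, and suppose that every one-ended vertex stabiliser of such an action contains a sector. Then $G$ has the special symbol property if and only if its word problem is solvable.
\end{thm}

\begin{proof}
Only one implication needs proof, so suppose the word problem is solvable. Choose representatives $v$ of the vertex orbits, one of which we call $v_0$. For each $v$, choose a finite set $E_v$ of representatives for the orbits of the stabiliser $G_v$ on the edges at $v$. There are local rules on $G_v$ that allow one seed but not two. This is trivial if $G_v$ is finite, and it is Theorem \ref{main} otherwise.

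Use one layer of colours for each $v$, and impose these rules on every coset $gG_v$ in that layer. Each seed in layer $v$ carries a label from $E_v$, except that in layer $v_0$ it may carry the label $\star$ instead. If there is a seed at $g$ with label $f\in E_v$, we say that the vertex $gv$ \emph{claims} the edge $gf$. We require every edge of the tree to be claimed. This is a local rule, because edge stabilisers are finite and there are finitely many orbits of edges.

Each vertex of the tree claims at most one edge, and claims none if its seed is labelled $\star$. Two labels $\star$ would belong to distinct vertices of the tree. The path between them would have $m$ edges and only $m-1$ vertices able to claim them. So $\star$ appears at most once. It appears exactly once if $v_0$ takes the label $\star$ and every other vertex claims the first edge on its way to $v_0$. Thus $\star$ is a special symbol for $G$.
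\end{proof}

Dahmani and Yaman proved that the action of a relatively hyperbolic group on its boundary is a finitely presented dynamical system whenever its maximal parabolic subgroups have the special symbol property \cite{DY}. Their conclusion therefore holds whenever these subgroups satisfy the hypotheses of Theorem \ref{ends} and have solvable word problem.

What remains open for finitely presented groups is whether the sector can be dispensed with. It would be enough to show that every one-ended finitely presented group contains one. This is close to a question of Papasoglu, recorded in \cite{BK}, who asked whether every such group contains a coarsely embedded plane of bounded geometry. It would also be enough to prove Proposition \ref{tax} by other means.

\end{document}
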